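\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf y}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}

\title[Cubic MOPs by the maximum principle]{Non-diagonal multiple orthogonal polynomials for a cubic weight: asymptotics by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

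\begin{document}

\begin{abstract}
We give a short proof of the strong asymptotics and the limit zero distributions found by Mart\'inez-Finkelshtein and Silva for the type I polynomials $(A_{n,m},B_{n,m})$ and the type II polynomials $P_{n,m}$ with a cubic weight on two contours, as $n/(n+m)\to\alpha$. We parametrize the spectral curve by an explicit rational function and show that the polynomials solve a $3\times3$ differential system. Positivity and the maximum principle then select the branch that each of them follows. Neither a steepest descent analysis nor the critical graph of a quadratic differential is used.

The support of the limit measure for $B_{n,m}$ is obtained from an explicit inequality. It turns out that its original description must be corrected on an interval of subcritical values of $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

When an analytic weight is integrated over a contour that may be deformed, nothing confines the zeros of the orthogonal polynomials in advance. For a single weight, the theory of Stahl \cite{St} and of Gonchar and Rakhmanov \cite{GR} identifies the curve that they select. Multiple orthogonal polynomials (MOPs), which come from Hermite--Pad\'e approximation, have no such theory, and examples without symmetry are treated one at a time.

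The weight $e^{-z^3}$ on two contours is a basic example. Dea\~no, Huybrechs and Kuijlaars \cite{DHK} settled the case of one contour. Van Assche, Filipuk and Zhang \cite{VFZ} found a Rodrigues formula and the recurrence relations, and treated the diagonal $n=m$. Mart\'inez-Finkelshtein and Silva constructed the relevant vector critical measure in \cite{MS16} and obtained the asymptotics in non-diagonal directions in \cite{MS}. Their proof is a Deift--Zhou analysis of a $3\times3$ Riemann--Hilbert problem, with two lens configurations, a global parametrix and four Airy parametrices. Its sign conditions come from the critical graph of a quadratic differential on a three-sheeted surface, followed through five ranges of the parameter. We know of no other proof.

The proof below takes from \cite{MS16} only the theorem that defines the measure. The polynomials and their Cauchy transforms solve a differential system, so their growth rates are locally maxima of three explicit harmonic functions. The only problem is to decide which of the three occurs. We show that $A_{n,m}$ has real zeros, which decides the matter for $A_{n,m}$. Duality then leaves two candidates for $P_{n,m}$, and the maximum principle removes one. Duality also leaves a single candidate for $B_{n,m}$ in the upper half plane, and an exact reflection identity gives $B_{n,m}$ in the lower one. All global inequalities are checked on the real line, and the subcritical and supercritical regimes are handled together.

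Two points about the shape of the limiting support for $B_{n,m}$ should be stated at once. First, part (i) of \cite[Theorem 2.5]{MS} fails for $\alpha$ slightly below the critical value; we prove this and give the correct statement. Second, parts (ii) and (iii) of that theorem describe the support as a tripod or an arc. We determine the support for every $\alpha$, but we obtain these two shapes only subject to a count of zeros of an explicit function on one arc, \emph{which we do not prove}. In \cite{MS} the corresponding information is read from figures of \cite{MS16}. None of our theorems depends on it; see Remark~\ref{rem:shape}.

Several ideas are borrowed. The Rodrigues formula and the recurrences are those of \cite{VFZ}, the string equations are due to Magnus \cite{Ma}, and the positivity of their solution is proved in \cite{CLV}. The duality between the two types is from \cite{VGK}. Describing limits of zeros by maxima of harmonic branches goes back to \cite{BR,BB}, and polynomials given by Rodrigues formulas are studied by saddle points in \cite{BHS}. Our use of $A_{n,m}$ to discard a branch is akin to the reduction by an electrostatic partner in \cite{MOS}. Lemma~\ref{lem:wkb} is classical WKB theory \cite{Wa}, and the parametrization resembles Pastur's equation as used in \cite{BK}.

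Section~\ref{sec:res} states the results. Section~\ref{sec:curve} treats the spectral curve, Section~\ref{sec:sys} the exact identities and Section~\ref{sec:loc} the local behavior of solutions. The theorems are proved in Section~\ref{sec:asy}, and the support is examined in Section~\ref{sec:shape}.

\section{Statement of main results}\label{sec:res}

Let $\gamma_1$ run from $\infty e^{-2\pi i/3}$ to $+\infty$, and $\gamma_2$ from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$. Put $N=n+m$ and $W(z)=e^{-Nz^3}$. The type I polynomials satisfy $\deg A_{n,m}<n$, $\deg B_{n,m}<m$ and
\[
\int_{\gamma_1}z^jA_{n,m}W\,dz+\int_{\gamma_2}z^jB_{n,m}W\,dz=\delta_{j,N-1},\qquad 0\le j<N .
\]
The type II polynomial $P_{n,m}$ is monic of degree $N$, with $\int_{\gamma_1}z^jP_{n,m}W\,dz=0$ for $j<n$ and $\int_{\gamma_2}z^jP_{n,m}W\,dz=0$ for $j<m$.

We write $U^\mu(z)=-\int\log|t-z|\,d\mu(t)$ and $C^\mu(z)=\int(t-z)^{-1}d\mu(t)$. The open upper and lower half planes are $\H_\pm$. The vector critical measure $(\mu_1,\mu_2,\mu_3)$ enters only through the following properties, where $\Delta_j=\supp\mu_j$.

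\begin{thm}[{\cite[Theorems 1.12, 1.14]{MS16}; see \cite[Section 2]{MS}}]\label{thm:MS}
There is $\alpha_c\approx0.258$ with the following property. For $\alpha\in(0,1/2)\setminus\{\alpha_c\}$, the components of the vector critical measure are positive, $|\mu_1|+|\mu_2|=1$, $|\mu_1|+|\mu_3|=\alpha$, and
\[
\xi_1=2z^2+C^{\mu_1+\mu_2},\qquad \xi_2=-z^2-C^{\mu_1+\mu_3},\qquad \xi_3=-z^2-C^{\mu_2-\mu_3}
\]
are the solutions of
\begin{equation}\label{curve}
\xi^3-(3z^4-3z-c)\,\xi-2z^6+3z^3+cz^2-3\alpha(1-\alpha)=0,
\end{equation}
where $c=-\big(\frac{243}{64}(1-2\alpha)^4\big)^{1/3}$. This curve has branch points $a_1<b_1$ and $b_2=\overline{a_2}\in\H_+$. The set $\Delta_2$ is a simple piecewise analytic arc from $a_2$ to $b_2$, symmetric about $\R$ and meeting $\R$ at one point $a_*$. Moreover:
\begin{enumerate}
\item[(i)] if $\alpha<\alpha_c$, then $a_*<a_1$, $\Delta_1=[a_1,b_1]$ and $\mu_3=0$;
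\item[(ii)] if $\alpha>\alpha_c$, then $a_1<a_*<b_1$, $\Delta_1=[a_*,b_1]$ and $\Delta_3=[a_1,a_*]$.
\end{enumerate}
\end{thm}

Throughout, $N\to\infty$ and $\alpha_N=n/N\to\alpha\in(0,1/2)\setminus\{\alpha_c\}$. We let $\nu(Q)=N^{-1}\sum_{Q(t)=0}\delta_t$, with zeros counted by multiplicity.

\begin{thm}\label{thm:PA}
The polynomials $P_{n,m}$, $A_{n,m}$, $B_{n,m}$ exist and are unique whenever $m>n\ge1$, and all zeros of $A_{n,m}$ are real. In the weak-$*$ sense,
\[
\nu(P_{n,m})\to\mu_1+\mu_2,\qquad \nu(A_{n,m})\to\mu_1+\mu_3 .
\]
\end{thm}

For the remaining statements put
\[
\beta=\Big(\frac{1-2\alpha}{3}\Big)^{1/3},\quad \lambda_1=\frac{\alpha}{6\beta},\quad \lambda_2=\frac{1-\alpha}{6\beta},\qquad
Z(w)=w+\frac{\lambda_1}{w-\beta}-\frac{\lambda_2}{w+\beta}.
\]
We shall see that $Z(w)=z$ has roots $w_1,w_2,w_3$ such that $w_j$ is holomorphic where $\xi_j$ is, and $\xi_j=3(w_j^2-\beta^2)-z^2$. Define
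\[
h(w)=\alpha\log|w-\beta|+(1-\alpha)\log|w+\beta|-\re\big(w^3-\tfrac32\beta^2w+\tfrac12\big).
\]
The functions $h_j=h\circ w_j$ extend continuously to $\C$. Let $\psi=h_2-h_3$ and
\[
\Omega_\alpha=\{z\in\H_-:\psi(z)<0\},\qquad
E_\alpha=(\Delta_2\setminus\Omega_\alpha)\cup\overline{\{z\in\H_-:\psi(z)=0\}} .
\]

\begin{thm}\label{thm:B}
The measures $\nu(B_{n,m})$ converge weak-$*$ to a positive measure $\mu_B$ with support $E_\alpha$. This set is a finite union of analytic arcs, $E_\alpha\cap\H_+=\Delta_2\cap\H_+$, and $\mu_B$ is the balayage of $\mu_2-\mu_3$ onto $E_\alpha$. It equals $\mu_2$ on $\Delta_2\setminus\overline{\Omega_\alpha}$ and $\frac1{2\pi}|\xi_2-\xi_3|\,|dz|$ on $E_\alpha\setminus\Delta_2$.
\end{thm}

\begin{prop}\label{prop:shape}
There are $\alpha_0\in(0,\alpha_c)$ and $\alpha_2\in(0,1/2)$, numerically $\alpha_2\approx0.355$, with these properties.
\begin{enumerate}
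\item[(i)] If $\alpha\le\alpha_0$, then $\Omega_\alpha=\emptyset$, $E_\alpha=\Delta_2$ and $\mu_B=\mu_2$. If $\alpha_0<\alpha<\alpha_c$, then $\Omega_\alpha$ is relatively compact in $\H_-$ and contains an arc of $\Delta_2$. In that case $E_\alpha$ separates the plane and $\mu_B\ne\mu_2$.
\item[(ii)] The number $\psi(a_2)$ has the sign of $\alpha_2-\alpha$. Thus $a_2\in E_\alpha$ exactly when $\alpha\le\alpha_2$.
\item[(iii)] Let $\alpha>\alpha_c$. If $\psi$ has no zero on $\Delta_2\cap\H_-$, then $E_\alpha$ is one analytic arc from $b_2$ to $a_1$. If $\alpha<\alpha_2$ and $\psi$ has only one zero $a_B$ there, then $E_\alpha$ consists of three analytic arcs joining $a_B$ to $a_1$, $a_2$ and $b_2$.
\end{enumerate}
\end{prop}

\begin{remark}\label{rem:shape}
Theorem 2.5(i) of \cite{MS} asserts that $\mu_B=\mu_2$ for all $\alpha<\alpha_c$. By (i) this is false on $(\alpha_0,\alpha_c)$, where the set called $\Omega_-$ in \cite[Proposition 4.2(i)]{MS} is not empty. Parts (ii) and (iii) of that theorem follow from Proposition~\ref{prop:shape} if $\psi$ has exactly one zero on $\Delta_2\cap\H_-$ for $\alpha_c<\alpha<\alpha_2$ and none for $\alpha>\alpha_2$. This is the count that we do not prove.
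\end{remark}

Finally we state the strong asymptotics. Since $w_j$ is univalent, $f_j=\sqrt{w_j'}$ is single valued and has no zeros. We fix the signs by $f_1\to1$, $zf_2\to i\sqrt{\lambda_1}$ and $zf_3\to-\sqrt{\lambda_2}$ at infinity. Let
\[
\E(w)=(w-\beta)^n(w+\beta)^m\exp\big(-N(w^3-\tfrac32\beta^2w+\tfrac12)\big).
\]
In $\E$, and in all asymptotic formulas, $\beta$, $w_j$ and $f_j$ are taken at $\alpha_N$, using the branches close to those for $\alpha$. Sets and growth rates always refer to $\alpha$.

\begin{thm}\label{thm:strong}
Locally uniformly in the indicated sets,
\begin{align}
P_{n,m}&=e^{Nz^3}f_1\,\E(w_1)\,(1+O(1/N)) &&\text{in }\C\setminus(\Delta_1\cup\Delta_2),\label{asP}\\
2\pi i\,A_{n,m}&=f_2\,\E(w_2)^{-1}(1+O(1/N)) &&\text{in }\C\setminus(\Delta_1\cup\Delta_3),\label{asA}\\
2\pi i\,B_{n,m}&=f_3\,\E(w_3)^{-1}(1+O(1/N)) &&\text{in }\C\setminus(\overline{\Omega_\alpha}\cup\Delta_2),\label{asB}\\
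2\pi i\,B_{n,m}&=-f_2\,\E(w_2)^{-1}(1+O(1/N)) &&\text{in }\Omega_\alpha.\label{asB2}
\end{align}
Formula \eqref{asB}, continued from above, also holds near each interior point of $\Delta_3$.
\end{thm}

\begin{remark}
These are Theorems 2.7--2.9 of \cite{MS}, with the corrected $\Omega_\alpha$ and with explicit constants. Indeed, $\E(w_j)$ is a constant multiple of $e^{-N(g_j+z^3/3)}$, where $g_j'=\xi_j$, and $(f_1,f_2,f_3)$ is the first row of the global parametrix of \cite{MS}. If $f_j$ is taken at $\alpha$, as it is there, the error becomes $O(1/N+|\alpha_N-\alpha|)$.
\end{remark}

\section{The spectral curve}\label{sec:curve}

Since $\lambda_2-\lambda_1=\beta^2/2$, the equation $Z(w)=z$ reads
\begin{equation}\label{cubic}
w\big(w^2-\tfrac32\beta^2\big)=z(w^2-\beta^2)-\tfrac16 .
\end{equation}
By Vieta's formulas, the three values of $s=3(w^2-\beta^2)$ have the elementary symmetric functions $3z^2$, $3z-\frac{27}4\beta^4=3z+c$ and $3\alpha(1-\alpha)$. Hence the values of $s-z^2$ are the solutions of \eqref{curve}. Conversely, $w=(2zs-1)/(2s-3\beta^2)$. So $s_j=\xi_j+z^2$ determines a holomorphic root $w_j$, and at infinity
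\[
w_1\sim z,\qquad w_2-\beta\sim\lambda_1/z,\qquad w_3+\beta\sim-\lambda_2/z .
\]
No root is real when $z$ is not real. Therefore $w_2\in\H_-$ and $w_1,w_3\in\H_+$ for $z\in\H_+$.

Call $z$ \emph{regular} if the three values of $s$ are distinct. If two roots satisfy $w_i=-w_j\ne0$, then \eqref{cubic} gives $w_j^2=\frac32\beta^2$ and $z=1/(3\beta^2)$. So this real point and the four branch points are the only points that are not regular.

Differentiation gives $(\log\E(w_j))'=-Ns_j$ and $2\partial_zh_j=-s_j$. Also $\E(w_1)=z^NW(z)(1+O(1/z))$ at infinity. Consequently
\begin{equation}\label{pot}
h_1=-\re z^3-U^{\mu_1+\mu_2},\quad h_2=U^{\mu_1+\mu_3}+\mathrm{const},\quad h_3=U^{\mu_2-\mu_3}+\mathrm{const}.
\end{equation}
These potentials have bounded gradients, so they are continuous. Across $\Delta_2\setminus\R$ the root $w_2$ is holomorphic and $w_1$ is not. Thus $w_1$ and $w_3$ are exchanged there, and $h_1=h_3$ on $\Delta_2$.

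On $(-\infty,-\beta)$ the function $Z$ increases from $-\infty$ to $+\infty$, and $Z(w)>w$. For real $x$ let $w_L(x)$ be the root in this interval, and let $w_R$ be the root other than $w_L$ and $w_2$, with boundary values taken from $\H_+$. By continuity from $\pm\infty$,
\[
(L,R)=(1,3)\ \text{ for }x<a_*,\qquad (L,R)=(3,1)\ \text{ for }x>a_* .
\]

\begin{lem}\label{lem:real}
On the real line the following hold.
\begin{enumerate}
\item[(a)] The function $s_L-x^2$ vanishes once, and it is positive before that point and negative after it.
\item[(b)] $\re s_R\le\re s_2<s_L$ for $x\le a_*$; $\im s_2<0$ on $(a_1,b_1)$; and $s_2<s_R$ for $x>b_1$.
\item[(c)] $h_R\le h_2$, with equality exactly on $[a_1,b_1]$; and $h_L<h_2$ for $x>a_*$.
\end{enumerate}
In particular $\psi\ge0$ on $\R$, with equality exactly on $\Delta_3$.
\end{lem}

\begin{proof}
The function $s_L$ is positive and decreasing. For $x\le0$ we have $x^2<w_L^2$, and \eqref{cubic} gives $w_L^2>\frac32\beta^2$. Hence $s_L>w_L^2>x^2$ there, and (a) follows.

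The maximum of $Z$ on $(-\beta,\beta)$ and its minimum on $(\beta,\infty)$ are the branch points $a_1$ and $b_1$. Thus $-\beta<w_R<w_2<\beta$ for $x<a_1$, $w_R=\overline{w_2}$ on $[a_1,b_1]$, and $\beta<w_2<w_R$ for $x>b_1$. Moreover $w_2+w_R=x-w_L>0$. It follows that $\re w_2>0$, that $s_R<s_2<0$ for $x<a_1$, and that the last two claims of (b) hold. As $h_j'=-\re s_j$, we also get the first claim of (c).

The derivative of $h_2-h_L$ is $s_L-\re s_2$. It is positive for $x\le a_1$. On $[a_1,b_1]$ it equals $\frac32(s_L-x^2)$, because $s_1+s_2+s_3=3x^2$. By (a), $h_2-h_L$ has no local minimum to the left of $b_1$. At a critical point $x\ge b_1$ we have $w_L=-w_2$ and $w_2^2=\frac32\beta^2$, so that
\[
h_2-h_L=(1-2\alpha)\log\frac{w_2+\beta}{w_2-\beta}>0 .
\]
Finally $h_2-h_L=h_2-h_R\ge0$ at $a_*$, and $h_2-h_L\to+\infty$ as $x\to+\infty$. Hence $h_2>h_L$ on $(a_*,\infty)$.

If $\alpha>\alpha_c$, then $h_2-h_L$ vanishes at $a_*$, so (a) forces $s_L(a_*)>a_*^2$. This completes (b).
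\end{proof}

\section{The differential system}\label{sec:sys}

In this section the weight $W$ is fixed while the indices vary. Put $\eps=1/(3N)$ and $D=-\eps\,d/dz$, so that $D(pW)=(z^2p-\eps p')W$. Consider the transforms
\[
\mathcal L_l\,p(\sigma)=\frac1{2\pi i}\int_{\gamma_l}p(t)W(t)e^{\sigma t/\eps}dt,\qquad l=1,2 .
\]
They turn multiplication by $z$ into $\eps\,d/d\sigma$, and $D$ into multiplication by $\sigma$. Orthogonality on $\gamma_l$ to all degrees below $j$ means that $\mathcal L_lp$ vanishes to order $j$ at $0$.

\subsection{One contour}

\begin{lem}\label{lem:scalar}
The monic orthogonal polynomials $p_j$ on $\gamma_2$ exist, are real, and satisfy
\begin{equation}\label{rec}
zp_j=p_{j+1}-\beta_jp_j-\omega_jp_{j-1},\qquad z^2p_j-\eps p_j'=p_{j+2}-\kappa_{j+1}p_{j+1},
\end{equation}
where $\omega_0=0$ and
\begin{equation}\label{string}
\kappa_j=\beta_{j-1}+\beta_j>0,\qquad \omega_j\kappa_j=j\eps,\qquad \omega_j+\omega_{j+1}=\beta_j^2 .
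\end{equation}
Uniformly in $N$, $\beta_j=\big((j+\frac12)\eps\big)^{1/3}(1+O(j^{-2}))$. If $F_j=\mathcal L_2p_j$, then $F_j(\sigma)/(-\sigma)^j$ is positive on $[0,\infty)$ and has only real zeros.
\end{lem}

\begin{proof}
We have $F_0=\eps^{1/3}\Ai(\eps^{-2/3}\sigma)$, whose zeros $-x_i$ are negative. Put $\beta_0=-\eps F_0'(0)/F_0(0)$ and $p_1=z+\beta_0$. Hadamard's factorization gives
\[
\rho_0:=-\frac{F_1}{F_0}=\eps\sum_i\frac{\sigma}{x_i(\sigma+x_i)} .
\]
This has the form $\sigma\int(1+x\sigma)^{-1}d\mu(x)$, where $\mu$ is a positive measure with infinite compact support in $[0,\infty)$. By Stieltjes' expansion \cite{Sti}, there are $\kappa_j>0$ and functions $\rho_j$ of the same form with $\rho_j=\sigma/(\kappa_{j+1}+\rho_{j+1})$. Each $\rho_j$ has a simple zero at $0$, is positive on $(0,\infty)$, and has no non-real zeros or poles.

Define $p_2,p_3,\dots$ by the second relation in \eqref{rec}. Then
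\begin{equation}\label{recF}
F_{j+2}=\kappa_{j+1}F_{j+1}+\sigma F_j ,
\end{equation}
so $F_{j+1}=-\rho_jF_j$. This proves the claim about $F_j$. In particular $F_j$ vanishes to order exactly $j$, so the $p_j$ are orthogonal with non-zero norms and obey a three-term recurrence. Expanding $z^2p_j$ by that recurrence and comparing with the second relation in \eqref{rec} gives \eqref{string}.

The numbers $b_j=\eps^{-1/3}\beta_j$ therefore satisfy $b_0=-\Ai'(0)/\Ai(0)$ and
\[
b_j^2=\frac{j}{b_{j-1}+b_j}+\frac{j+1}{b_j+b_{j+1}} .
\]
By \cite[Theorem 1.2, Corollary 1.3]{CLV}, this solution is positive and $b_j\sim j^{1/3}$. So $e_j=\log\big(b_j/(j+\frac12)^{1/3}\big)$ is bounded. The sequence $(j+\frac12)^{1/3}$ satisfies the same equation with relative error $O(j^{-2})$, and the right-hand side is decreasing and homogeneous of degree $-1$. Hence
\[
2|e_j|\le\max_{|i-j|\le1}|e_i|+Cj^{-2}.
\]
Iterating $\lfloor j/2\rfloor$ times gives $e_j=O(j^{-2})$.
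\end{proof}

\subsection{Two contours}

For $m\ge n\ge0$ write $k=m-n$ and $y_{n,m}=D^n(p_kW)$. This is $W$ times a real monic polynomial of degree $n+m$. For $n+m\le N$,
\begin{equation}\label{crude}
|y_{n,m}(z)|\le(|z|+C)^{n+m}\,|W(z)| ,
\end{equation}
with an absolute constant $C$. Indeed, take $C\ge1+\max_{j\le N}\kappa_j$, and suppose that the coefficients of $p$ and $\tilde p$ are majorized by those of $(z+C)^d$ and $(z+C)^{d+1}$, where $d\le N$. Then the coefficients of $z^2p-\eps p'+\kappa\tilde p$ are majorized by those of $(z+C)^{d+2}$ for $0\le\kappa\le C-1$. Both $p_k$ and $y_{n,m}/W$ are built by such steps.

\begin{prop}\label{prop:exact}
For $m>n\ge1$ the polynomials of both types exist and are unique, and $P_{n,m}W=y_{n,m}$. The polynomial $A_{n,m}$ is real and has only real zeros. Moreover
\begin{equation}\label{refl}
B_{n,m}(z)+\overline{B_{n,m}(\bar z)}=-A_{n,m}(z).
\end{equation}
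\end{prop}

\begin{proof}
Let $G_j=\mathcal L_1p_j$, which also satisfies \eqref{recF}, and put $\mathcal W_{k,j}=F_kG_j-G_kF_j$. Then $\mathcal W_{0,1}$ is a non-zero constant, being a Wronskian of independent Airy functions. By \eqref{recF}, $\mathcal W_{k,k+1}=(-\sigma)^k\mathcal W_{0,1}$. More generally, $\mathcal W_{k,j}$ is a polynomial of degree at most $(j+k-1)/2$, with equality if $j+k$ is odd. Also $G_1(0)\ne0$, and hence $G_j(0)\neq0$ for all $j\ge1$.

The transforms of $y_{n,m}/W$ are $\sigma^nG_k$ and $\sigma^nF_k$. For $k\ge1$ they vanish to orders exactly $n$ and $m$, so $y_{n,m}/W$ is of type II. In the basis formed by $y_{0,j}/W$ for $j<m$ and $y_{j,m}/W$ for $j<n$, the matrix of the $n+m$ orthogonality conditions is triangular with non-zero diagonal. This gives existence and uniqueness for both types.

Next consider the polynomials
\[
A=\Res_{\sigma=0}\ \sigma^{-m}F_k(\sigma)e^{\sigma z/\eps},\qquad
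B=-\Res_{\sigma=0}\ \sigma^{-m}G_k(\sigma)e^{\sigma z/\eps},
\]
of degrees $n-1$ and $m-1$. We have
\[
\int_{\gamma_1}p_jAW\,dz+\int_{\gamma_2}p_jBW\,dz=2\pi i\Res_{\sigma=0}\ \sigma^{-m}\mathcal W_{k,j}.
\]
This vanishes for $j<n+m-1$ and does not vanish for $j=n+m-1$. So $(A,B)$ is a multiple of $(A_{n,m},B_{n,m})$.

Now $A$ is a multiple of $g(\eps\,d/dz)z^{n-1}$, where $g=F_k/\sigma^k$. The function $g$ is real and entire, has order less than $2$, and has only real zeros. By the Laguerre--P\'olya theorem \cite[Chapter VIII]{Le}, it is a locally uniform limit of polynomials with only real zeros. For real $t$ the operator $t+d/dz$ preserves the reality of zeros, by Rolle's theorem. By Hurwitz's theorem $A$ has only real zeros.

Finally, conjugation maps $\gamma_1$ to $\gamma_1-\gamma_2$ and $\gamma_2$ to $-\gamma_2$. Conjugating the type I conditions and using uniqueness shows that $A_{n,m}$ is real and gives \eqref{refl}.
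\end{proof}

From now on $n+m=N$, and $n$ and $k$ are large. Apply $D^n$ to \eqref{rec} multiplied by $W$, and use $D^nz=zD^n-n\eps D^{n-1}$. This gives
\begin{gather*}
Dy_{n,m}=y_{n+1,m+1},\qquad y_{n,m+1}-y_{n+1,m}=\kappa_ky_{n,m},\\
y_{n,m+1}=(z+\beta_k)y_{n,m}+\omega_ky_{n,m-1}-n\eps\,y_{n-1,m-1}.
\end{gather*}
These relations and \eqref{string} show that $\by=(y_{n,m},y_{n-1,m},y_{n,m-1})^T$ satisfies
\begin{equation}\label{sys}
\by'=-3NM\by,\qquad
M=\begin{pmatrix}
z^2+l_1-l_2&-l_1(z+\beta_{k-1})&l_2(z-\beta_k)\\
z+\beta_k&-l_1&l_2\\
z-\beta_{k-1}&-l_1&l_2
\end{pmatrix},
\end{equation}
where $l_1=n\eps/\kappa_k$ and $l_2=m\eps/\kappa_k$. The last two rows express $y_{n,m+1}$ and $y_{n+1,m}$. The first row follows from them and from
\[
y_{n+1,m+1}=(z+\beta_{k-1})y_{n+1,m}+\omega_{k-1}y_{n,m}-m\eps\,y_{n,m-1}.
\]

The Cauchy transforms $\frac1{2\pi i}\int_{\gamma_l}\frac{\by(t)\,dt}{t-z}$ also solve \eqref{sys}, because $M$ is quadratic in $z$ and the first two moments of $\by$ vanish. Let $\bq$ be the entire continuation of the transform over $\gamma_1$ from $\H_+$. Let $\br^+$ and $\br^-$ be the entire continuations of the transform over $\gamma_2$ from its left and from its right. By the Plemelj formula, and by conjugating the contours as above,
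\begin{equation}\label{jump}
\br^+=\by+\br^-,\qquad \bq(z)+\overline{\bq(\bar z)}=\br^+(z).
\end{equation}
Take for $\gamma_2$ two rays from $0$. Orthogonality lets us insert the factor $(t/x)^{m-1}$ in the integral, and then \eqref{crude} gives
\begin{equation}\label{tail}
\|\br^\pm(x)\|\le C^N|x|^{-m}\qquad\text{for }\mp x\ge1 .
\end{equation}

We use the following algebraic fact from \cite{VGK}. The matrix $Y=(\by/W,\bq,\br^+)$ has constant non-zero determinant, and $(Y^{-1})_{21}=2\pi iA_{n,m}$, $(Y^{-1})_{31}=2\pi iB_{n,m}$. Let $\bA$ and $\bB$ be the second and third rows of $Y^{-1}$. They solve the adjoint of \eqref{sys}, and
\begin{equation}\label{dual}
\bA\by=\bB\by=\bB\bq=0,\qquad \bA\bq=\bB\br^-=1 .
\end{equation}

\section{Local analysis}\label{sec:loc}

Let $M_0$ be the matrix $M$ with $\beta_k,\beta_{k-1},l_1,l_2$ replaced by $\beta,\beta,\lambda_1,\lambda_2$, all taken at $\alpha_N$. Since $\beta^3=k\eps$, Lemma~\ref{lem:scalar} gives
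\[
M=M_0+\frac{\beta}{6k}M_1+O(N^{-2}),\qquad
M_1=\begin{pmatrix}0&\lambda_1&-\lambda_2\\1&0&0\\1&0&0\end{pmatrix}.
\]
With $J=\operatorname{diag}(1,-\lambda_1,\lambda_2)$, the matrix $JM_0$ is symmetric and $JM_1$ is antisymmetric. The vectors
\[
\bv_j=\sqrt{w_j'}\,\Big(1,\ \frac1{w_j-\beta},\ \frac1{w_j+\beta}\Big)^T
\]
satisfy $3M_0\bv_j=s_j\bv_j$ and $\bv_j^TJ\bv_j=w_j'Z'(w_j)=1$. Hence $\bv_i^TJ\bv_j=\delta_{ij}$ at regular points. In this section $j$ labels any three local holomorphic roots.

\begin{lem}\label{lem:wkb}
Each regular point is the center of a disc on which, for large $N$, the system \eqref{sys} has solutions $\mathbf e_j=\E(w_j)(\bv_j+O(1/N))$, $j=1,2,3$. The dual basis of row solutions is $\mathbf e_j^*=\E(w_j)^{-1}(\bv_j^TJ+O(1/N))$.
\end{lem}

\begin{proof}
Let $V=(\bv_1,\bv_2,\bv_3)$ and $S=\operatorname{diag}(s_j)$. In the basis $V$ the matrix of the system is $-(NS+K+O(1/N))$, where
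\[
K=V^TJV'+\frac{\beta N}{2k}V^TJM_1V .
\]
The matrix $K$ is antisymmetric, so its diagonal vanishes. Replacing $V$ by $V(I+T/N)$, with $T_{ij}=K_{ij}/(s_j-s_i)$ for $i\ne j$ and $T_{ii}=0$, therefore removes $K$.

In the new basis, $\E(w_j)\mathbf p$ is a solution provided that
\[
p_i(z)=\delta_{ij}+\int_{z_i}^z\exp\Big(N\int_t^z(s_j-s_i)\Big)(R_N\mathbf p)_i(t)\,dt,\qquad i=1,2,3,
\]
where $R_N=O(1/N)$ is the remainder. For $i\ne j$, a primitive of $s_j-s_i$ maps a small closed disc conformally onto a convex set. Let $z_i$ be the point where its real part is largest, and integrate along preimages of segments. Then the exponential has modulus at most $1$. So the integral operator has norm $O(1/N)$ on bounded holomorphic functions, and the equation has a solution with $p_i=\delta_{ij}+O(1/N)$.
\end{proof}

It suffices to prove each of our estimates along some subsequence of any given subsequence, so we pass to subsequences freely. For a sequence of solutions $\mathbf x$, the functions $N^{-1}\log\|\mathbf x\|$ are subharmonic, and they are locally equi-Lipschitz by Gronwall's inequality. We may thus assume that they converge locally uniformly. We call the limit $u$ the \emph{rate} of $\mathbf x$. It is locally Lipschitz and subharmonic, or identically $\pm\infty$. In the latter case the next lemma applies to $\mathbf x/\|\mathbf x(0)\|$.

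Cover the regular points by countably many discs as in Lemma~\ref{lem:wkb}. On each disc write $\mathbf x=\sum C_j\mathbf e_j$. We may assume that $N^{-1}\log|C_j|\to c_j$, and then
\begin{equation}\label{max}
u=\max_j\,(h_j+c_j).
\end{equation}
We say that branch $j$ \emph{dominates} at a point if its term is strictly the largest there. For row solutions we use the same words, replacing $\E$, $h_j$, $\bv_j$ by $1/\E$, $-h_j$, $\bv_j^TJ$.

\begin{lem}\label{lem:dom}
Let $\mathbf x$ have a finite rate $u$.
\begin{enumerate}
\item[(a)] Branch $j$ dominates at a regular point if and only if $u-h_j$ is constant near it. In that case $\mathbf x=C_j\E(w_j)(\bv_j+O(1/N))$ near the point, and the first entry of $\mathbf x$ has rate $u$ there. At almost every point some branch dominates.
\item[(b)] If a row solution and a column solution have product $0$, then the same branch cannot dominate both at one point.
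\item[(c)] Let $w_j$ be holomorphic in a domain $G$ on which $u-h_j$ is constant. Then there are constants $C_N$ such that the first entry of $\mathbf x$ equals $C_N\sqrt{w_j'}\,\E(w_j)(1+O(1/N))$ locally uniformly in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The differences $h_i-h_j$ are non-constant harmonic functions, so they have no local maxima and their level sets have zero area. This gives (a), and (b) follows from $\bv_j^TJ\bv_j=1$.

In (c), the constants from overlapping discs agree up to a factor $1+O(1/N)$. This proves the claim on the regular points of $G$, which form a connected set. The quotient of the two sides is holomorphic in $G$, so the maximum principle extends the estimate to the finitely many remaining points.
\end{proof}

\section{Asymptotics}\label{sec:asy}

\subsection{The rate of $A_{n,m}$}\label{ss:A}

Let $\widehat\bA$ be the positive multiple of $\bA$ with $\|\widehat\bA(0)\|=e^{-Nh_2(0)}$. Let $u$ be its rate and $\widehat A$ its first entry. By Proposition~\ref{prop:exact}, $N^{-1}\log|\widehat A|$ is harmonic in $\H_+$. These functions are locally bounded above and tend to $u$ almost everywhere, so $u$ is harmonic in $\H_+$ by Harnack's theorem.

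By Lemma~\ref{lem:dom}(a), $2\partial_zu$ is then a branch of $s$ that is single valued in $\H_+$. It is $s_2$, because $s_1$ and $s_3$ are exchanged around $b_2$. Since $A_{n,m}$ is real, we conclude that
\begin{equation}\label{rateA}
\widehat\bA\ \text{ has rate }-h_2\ \text{ in }\C .
\end{equation}

\subsection{Proof of \eqref{asP}}\label{ss:P}

Let $u$ be the rate of $\by$, and put $d=u-h_1$ and $\Delta=\Delta_1\cup\Delta_2$. By \eqref{crude} and \eqref{pot}, and because $P_{n,m}$ is monic, $u$ is finite and $\limsup_{z\to\infty}d=0$. The function $d$ is continuous, symmetric about $\R$, and subharmonic in the connected set $\C\setminus\Delta$. We claim that $d\le0$.

Since $\bA\by=0$, \eqref{rateA} and Lemma~\ref{lem:dom}(b) show that $\nabla u\in\{\nabla h_1,\nabla h_3\}$ almost everywhere in $\H_+$. The unordered pair $\{s_1,s_3\}$ is continuous in $\overline{\H_+}$. Integrating over almost every small translate of a path into $\H_+$, and passing to the limit, we obtain:
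\begin{itemize}
\item[$(*)$] $d$ is non-decreasing along every piecewise smooth path in $\overline{\H_+}$ along which $h_3-h_1$ is non-decreasing.
\end{itemize}

If $\sup d>0$, then the supremum is attained, and only on $\Delta$. By $(*)$, we reach a contradiction once we show that such a path leaves $\Delta$ from every point of $\Delta\cap\overline{\H_+}$.

From a point of $\Delta_2$, follow $\Delta_2$ to $b_2$. Near $b_2$ we have $h_3-h_1=\pm\re\zeta^{3/2}$ in a local coordinate $\zeta$. So two more arcs of $\{h_1=h_3\}$ start at $b_2$, and we leave along one of them.

On $\Delta_1$ we have $(h_3-h_1)'=\frac32(x^2-s_L)$. Beyond $b_1$ this derivative is larger than $\frac32(x^2-s_L)$, by Lemma~\ref{lem:real}(b). Now use Lemma~\ref{lem:real}(a). From a point with $s_L\le x^2$, move to the right past $b_1$. From any other point of $\Delta_1$, move to the left until the path leaves $\Delta_1$ or reaches $a_*\in\Delta_2$. This proves the claim.

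Thus $d$ extends subharmonically to $\infty$ and attains its maximum there. Hence $d\equiv0$, that is,
\begin{equation}\label{ratey}
\by\ \text{ has rate }h_1\ \text{ in }\C .
\end{equation}
Lemma~\ref{lem:dom}(c) gives \eqref{asP} up to a factor $C_N$. The function $P_{n,m}W/(f_1\E(w_1))$ is holomorphic outside a fixed disc and equals $1$ at infinity. Its mean over a large circle shows that $C_N=1+O(1/N)$. \qed

\subsection{The Cauchy transforms on the real line}\label{ss:r}

Let $u^\pm$ be the rates of $\br^\pm$, and let $r_{n,m}$ be the first entry of $\br^-$. For $\re z>0$ and $t\in\gamma_2$ we have $(t-z)^{-1}=-\eps^{-1}\int_0^\infty e^{\sigma(t-z)/\eps}d\sigma$. Therefore
\[
r_{n,m}(z)=-\frac1\eps\int_0^\infty\sigma^nF_k(\sigma)e^{-\sigma z/\eps}d\sigma ,
\]
and this holds for all $z$, by the decay of the Airy function. By Lemma~\ref{lem:scalar}, $r_{n,m}$ has the sign $(-1)^{k+1}$ on $\R$. Moreover $r_{n-1,m}-r_{n,m-1}=\kappa_kr_{n-1,m-1}$. So the entries $t_1,t_2,t_3$ of $(-1)^{k+1}\br^-$ satisfy $t_1>0>t_2>t_3$ on $\R$. As $\lambda_2>\lambda_1$, it follows that
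\[
|\bv_L^TJ\br^-|=\sqrt{w_L'}\,\Big(t_1-\frac{\lambda_1|t_2|}{|w_L|+\beta}+\frac{\lambda_2|t_3|}{|w_L|-\beta}\Big)\ge c\,\|\br^-\|
\]
on compact subsets of $\R$, with some $c>0$.

Thus, near each regular real point, the $L$-term of $\br^-$ is comparable to $\|\br^-\|$ on the real axis. By continuity, $u^--h_L$ is constant on $\R$. As $x\to-\infty$, \eqref{tail} shows that $u^+$ stays bounded above, while $h_L=h_1\to+\infty$. By \eqref{jump} and \eqref{ratey} the constant is $0$. Hence
\begin{equation}\label{rminus}
u^-=h_L\quad\text{and}\quad u^+\le\max(h_1,h_L)\qquad\text{on }\R .
\end{equation}

Next we show that
\begin{equation}\label{rplus}
u^+\le h_2\ \text{ on }\R,\qquad u^+<h_1\ \text{ on }(-\infty,a_*).
\end{equation}
On $[a_*,\infty)$ the first inequality follows from \eqref{rminus} and Lemma~\ref{lem:real}(c). For the rest we may assume that $u^+$ is finite.

Suppose that branch $L$ dominates $\br^+$ at some $x_1<a_*$, and let $x_2<x_1$. For small $\eta>0$, the segment $[x_2+i\eta,x_1+i\eta]$ consists of regular points, and $L$ dominates at its right end. By Lemma~\ref{lem:real}(b), $h_L-h_j$ increases leftwards along it for $j\ne L$. So $L$ dominates on the whole segment, by \eqref{max}. Letting $\eta\to0$, we find that $u^+-h_L$ is constant on $(-\infty,x_1]$, which contradicts \eqref{tail}.

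So the $L$-term can be dropped from \eqref{max} on $(-\infty,a_*)$. Lemma~\ref{lem:real}(b) then gives $(u^+)'\ge h_2'>h_L'$ almost everywhere there. Since $u^+(a_*)\le h_L(a_*)\le h_2(a_*)$, we obtain \eqref{rplus}.

\subsection{Proof of \eqref{asA}}\label{ss:q}

Let $q$ and $r^+$ be the first entries of $\bq$ and $\br^+$. By orthogonality, $\widehat Aq=O(1/z)$ in $\overline{\H_+}$. Cauchy's formula and \eqref{jump} give
\[
\widehat A(z)q(z)=\frac1{2\pi i}\int_\R\frac{\widehat A(t)r^+(t)}{t-z}\,dt,\qquad z\in\H_+ .
\]
On bounded intervals the numerator is at most $e^{o(N)}$, by \eqref{rateA} and \eqref{rplus}. For $|t|\ge1$ we have $|\widehat A(t)|\le C^N|t|^n$. We also have $|r^+(t)|\le C^N|t|^{-m}$ there, by \eqref{crude}, \eqref{jump} and \eqref{tail}. As $(m-n)/N\to1-2\alpha>0$, the tails beyond a large fixed interval are bounded. Hence the rate $u$ of $\bq$ satisfies $u\le h_2$ in $\H_+$.

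Take a disc from Lemma~\ref{lem:wkb} centered at an interior point of $\Delta_1$. By \eqref{jump},
\[
\bq(z)=\by(z)+\br^-(z)-\overline{\bq(\bar z)} .
\]
Just below the center we have $h_2<h_1$ by Lemma~\ref{lem:real}(b), and $u^-<h_1$ by \eqref{rminus} and Lemma~\ref{lem:real}(c). So the last two terms are exponentially smaller than the first, and $\bq=\E(w_1)(\bv_1+O(1/N))$ there. Thus this branch has the coefficient $1+O(1/N)$ in the expansion of $\bq$ on the disc.

Above the axis this branch is $w_2$, and $f_1$ continues to $f_2$. To check the sign, note that $f_1\sim c(z-b_1)^{-1/4}$ with $c>0$. A clockwise turn around $b_1$ multiplies it by $i$, and $f_2/i>0$ on $(b_1,\infty)$.

In particular $u\ge h_2$ just above the center. By the maximum principle,
\begin{equation}\label{rateq}
\bq\ \text{ has rate }h_2\ \text{ in }\H_+ ,
\end{equation}
and $\bq=\E(w_2)(\bv_2+O(1/N))$ in the upper half of the disc. Now \eqref{rateA} and Lemma~\ref{lem:dom}(c) give \eqref{asA} up to a factor $C_N$. The identity $\bA\bq=1$ shows that $C_N=1+O(1/N)$. \qed

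\subsection{Proof of \eqref{asB} and \eqref{asB2}}\label{ss:B}

We have $\bB\by=\bB\bq=0$. By \eqref{ratey}, \eqref{rateq} and Lemma~\ref{lem:dom}(b), only branch $3$ can dominate $\bB$ in $\H_+\setminus\Delta_2$. By Lemma~\ref{lem:dom}(c), \eqref{asB} holds in this domain up to a factor $C_N$.

To find $C_N$, take a small disc centered at the regular point $a_*$. At its real points to the left of $a_*$, \eqref{jump} and \eqref{rplus} give $\br^-=-\E(w_L)(\bv_L+O(1/N))$, with $\sqrt{w_L'}>0$. So the $L$-coefficient of $\br^-$ is $-1+O(1/N)$.

On the real diameter we have $u^-=h_L$, and $h_j-h_L$ is strictly increasing for $j\ne L$. Hence $L$ dominates $\br^-$ at every point of that diameter. To the right of $a_*$ we have $L=3$ and $f_3=-\sqrt{w_L'}$. So $\br^-=\E(w_3)(\bv_3+O(1/N))$ at nearby points of $\H_+$, and $\bB\br^-=1$ gives $C_N=1+O(1/N)$.

The function $f_3/\E(w_3)$ is real on $(a_*,\infty)$. So \eqref{refl} and \eqref{asA} give
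\[
2\pi iB_{n,m}=\frac{f_3}{\E(w_3)}(1+O(1/N))-\frac{f_2}{\E(w_2)}(1+O(1/N))\qquad\text{in }\H_-\setminus\Delta_2 .
\]
The first term prevails where $\psi>0$, and the second where $\psi<0$. By continuity, the rate of $\bB$ is
\begin{equation}\label{H}
H=\begin{cases}-h_2&\text{in }\Omega_\alpha,\\ -h_3&\text{in }\C\setminus\Omega_\alpha .\end{cases}
\end{equation}
Each component of the sets in \eqref{asB} and \eqref{asB2} contains a disc where the formula is now known. Lemma~\ref{lem:dom}(c) extends it to the whole component.

Just below an interior point of $\Delta_3$ we have $\psi<0$, by Lemma~\ref{lem:real}(b), and $w_2$ is the continuation of $w_3$ from above. So Lemma~\ref{lem:dom}(c) applies across $\Delta_3$ as well. This completes the proof of Theorem~\ref{thm:strong}. \qed

\subsection{Proof of Theorems \ref{thm:PA} and \ref{thm:B}}

Existence and the reality of zeros are in Proposition~\ref{prop:exact}. For $Q=P_{n,m}$, $A_{n,m}$, $B_{n,m}$, the subharmonic functions $N^{-1}\log|Q|$ are locally bounded above. They converge almost everywhere, and hence in $L^1_{\rm loc}$, to $h_1+\re z^3$, $-h_2$ and $H$ respectively.

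Take Laplacians and use \eqref{pot}. The zero counting measures converge to $\mu_1+\mu_2$, to $\mu_1+\mu_3$ and to the Riesz measure $\mu_B$ of $H$. No mass escapes, since the limits have masses $1$, $\alpha$ and $1-\alpha$.

The set $\Omega_\alpha$ is bounded, because $\psi\to+\infty$ at infinity. The function $H$ is harmonic off $E_\alpha$. At real points this follows from Lemma~\ref{lem:real} and the last paragraph of Section~\ref{ss:B}. Formula \eqref{H} also gives the stated expressions for $\mu_B$.

Every zero of $\psi$ in $\H_-$ lies in $\supp\mu_B$. Otherwise $H+h_2=\max(\psi,0)$ would be harmonic near that zero, and would vanish there identically. Then $\psi$, which is subharmonic in $\H_-$ by \eqref{pot}, would have a local maximum and be constant. Thus $\supp\mu_B=E_\alpha$.

The set $E_\alpha$ is compact. Near each point, and on each side of $\Delta_2$, it is made of arcs of level sets of $h_2-h_3$ and $h_1-h_3$, which are non-constant and harmonic in a local parameter. So it is a finite union of analytic arcs.

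Finally, \eqref{pot} and \eqref{H} give $U^{\mu_B}=U^{\mu_2-\mu_3}$ outside $\Omega_\alpha$, and in particular on $E_\alpha$. The two measures have the same mass, so $\mu_B$ is the balayage of $\mu_2-\mu_3$ onto $E_\alpha$. \qed

\section{The shape of the support}\label{sec:shape}

Here we prove Proposition~\ref{prop:shape}, which concerns only the explicit function $\psi$.

\subsection{Proof of (i)}

For every $\alpha\in(0,1/2)$ define
\[
O_\alpha=\{z\in\H_+:h_2<\min(h_1,h_3)\},
\]
where $w_2$ is the root in $\H_-$. Let $\alpha\ne\alpha_c$. The mirror image of $O_\alpha$ lies in $\Omega_\alpha$. Conversely, if $\Omega_\alpha\ne\emptyset$, then it meets $\Delta_2$ by the minimum principle, and $h_1=h_3$ there. So the two sets are empty together. For $\alpha<\alpha_c$ both are relatively compact in their half planes, since $\psi>0$ on $\R$ and near infinity. It remains to prove three claims.

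\emph{The sets $O_\alpha$ increase with $\alpha$.} By \eqref{cubic}, $h_j=\re\Psi(w_j)$, where
\[
\Psi(w)=2w^3-3\beta^2w-3z(w^2-\beta^2)+\alpha\log(w-\beta)+(1-\alpha)\log(w+\beta).
\]
Both $\partial_w\Psi$ and $\partial_\beta\Psi$ are multiples of $Z(w)-z$. Hence $\partial_\alpha h_j=\ell_j$, where $\ell_j=\log|(w_j-\beta)/(w_j+\beta)|$.

The position of the roots found in Lemma~\ref{lem:real} gives $\ell_2\le\ell_R$ and $\ell_2<0<\ell_L$ on $\R$. The function $\ell_2-\min(\ell_1,\ell_3)$ is subharmonic in $\H_+$ and tends to $-\infty$ at infinity. So it is negative in $\H_+$, which proves the claim.

\emph{$O_\alpha$ is not empty for $\alpha$ near $\alpha_c$.} By Lemma~\ref{lem:real}, $h_2-h_L$ is positive at $a_1$ if $\alpha<\alpha_c$ and negative there if $\alpha>\alpha_c$. So $h_L=h_2=h_R$ at $a_1$ when $\alpha=\alpha_c$. For this $\alpha$ and for $z=a_1+re^{7\pi i/12}$ with small $r>0$,
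\begin{align*}
h_2-h_R&=K_1\re(a_1-z)^{3/2}+O(r^2)=K_1r^{3/2}\cos\tfrac{5\pi}8+O(r^2),\\
h_2-h_L&=K_2\,r\cos\tfrac{7\pi}{12}+O(r^{3/2}).
\end{align*}
Here $K_1>0$ because $h_2>h_R$ to the left of $a_1$, and $K_2=s_L(a_1)-s_2(a_1)>0$. Both differences are negative. These strict inequalities persist for $\alpha$ near $\alpha_c$.

\emph{$O_\alpha$ is empty for small $\alpha$.} By the first claim, these sets lie in a fixed compact subset of $\H_+$. On it, as $\alpha\to0$, we have $w_2-\beta\asymp\alpha$ and $|w_1+\beta|\,|w_3+\beta|\to\beta^2/2$. In the limit, one of $w_1,w_3$ therefore equals $\beta(v-1)$ with $|v|\le2^{-1/2}$. For that root,
\[
h_j-h_2=\log\frac{|v|}2-\frac13\re\big(v^3-3v^2+\tfrac32v+1\big)<-1+0.7<0 .
\]
The claim follows, and (i) holds with $\alpha_0=\max\{\alpha:O_\alpha=\emptyset\}$.

\subsection{Proof of (ii)}

Replace $w,z$ by $\beta w,\beta z$, and put $\theta=\alpha/(1-2\alpha)$. Let $p$ be the double root and $q$ the simple root at $a_2$. By \eqref{cubic},
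\[
q=-\frac p2-\frac3{4p},\qquad 1+2\theta=p^3-\frac32p+\frac3{2p}.
\]
The quantity $\chi=\psi(a_2)/(1-2\alpha)$ is the difference of the values at $q$ and at $p$ of
\[
\re\big[\tfrac23w^3-w-z(w^2-1)+\theta\log(w-1)+(1+\theta)\log(w+1)\big].
\]
Both points are critical in $w$, and the branch point moves with velocity $dz/d\theta=1/(p^2-1)$. Hence
\[
\frac{d\chi}{d\theta}=\log|\varrho|-\re\varrho+1,\qquad \varrho=\frac{q^2-1}{p^2-1}=\frac14+\frac9{16p^2(p^2-1)} .
\]

Put $t=|p|^2$ and $\tau=2\re p$. The imaginary and real parts of the equation for $p$ give
\[
\tau^2=t+\frac32+\frac3{2t},\qquad 1+2\theta=\tau\Big(\frac3{2t}-t\Big).
\]
From $\tau^2<4t$ we get $t>1$. For $1<t\le\frac32$ the last product has modulus at most $1$, so $t>\frac32$. Then $|p^2-1|^2=(t+1)^2-\tau^2>\frac94$. Thus $|\varrho-\frac14|<\frac14$, that is, $\re\varrho>2|\varrho|^2$, and
\[
\frac{d\chi}{d\theta}<\log|\varrho|-2|\varrho|^2+1\le\frac12-\log2<0 .
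\]
So $\chi$ decreases strictly to $-\infty$. It is non-negative for $\alpha\le\alpha_0$, so it has exactly one zero $\alpha_2$.

\subsection{Proof of (iii)}

In $\H_-\setminus\Delta_2$ the function $\psi$ is harmonic and has no critical points. Its zero set there thus consists of disjoint analytic arcs. By Lemma~\ref{lem:real}, their ends lie on $\Delta_2$ or at $a_1$.

One arc ends at $a_1$, where $\psi=\re\zeta^{3/2}$ in a local coordinate $\zeta$. Near $a_*$ we have $\psi<0$ on $\Delta_2$ and to its left. So exactly one arc ends at $a_*$, coming from the right. It lies in $\{h_L=h_2\}$. Since $w_2$ in $\H_-$ continues $w_R$ from $\H_+$, this arc is the analytic continuation of $\Delta_2\cap\H_+$.

If $\psi$ has no zero on $\Delta_2\cap\H_-$, these two ends belong to one arc, and $\Delta_2\cap\H_-\subset\Omega_\alpha$. This is the first case.

In the second case $\psi(a_2)>0$, so $\psi$ changes sign at $a_B$, and one arc ends at $a_B$ from each side. These two ends cannot belong to the same arc. Such an arc would enclose $a_2$, contrary to the maximum principle for the subharmonic function $\psi$. As the arcs are disjoint, one joins $a_B$ to $a_1$ and the other joins $a_B$ to $a_*$. The second continues to $b_2$, and the rest of $E_\alpha$ is the part of $\Delta_2$ between $a_B$ and $a_2$. \qed

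\end{document}
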